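# Transitive composition operators on real analytic functions are hypercyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonet and Domański characterized the topologically transitive composition operators on the space $\mathscr A(\Omega)$ of real analytic functions, and left the characterization of the hypercyclic ones open. We prove that, for every open set $\Omega\subset\mathbb R^d$, every transitive weighted composition operator on $\mathscr A(\Omega)$ is sequentially hypercyclic. For general operators on $\mathscr A(\Omega)$ we show that transitivity, hypercyclicity and sequential hypercyclicity are all different. We also answer a question of Zając by constructing a hypercyclic composition operator on a Stein manifold that is not hereditarily hypercyclic.

## 1. Introduction

A continuous linear operator $T$ on a locally convex space is

- *transitive* if for all nonempty open sets $U,V$ there is $n\ge1$ with $T^n(U)\cap V\ne\emptyset$, and *mixing* if this holds for all large $n$;
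- *hypercyclic* if some orbit is dense;
- *sequentially hypercyclic* if there is $f$ such that every vector is the limit of a subsequence of $(T^nf)$;
- *frequently hypercyclic* if some orbit visits each nonempty open set along a set of times of positive lower density.

On separable Fréchet spaces, transitivity, hypercyclicity and sequential hypercyclicity coincide by Birkhoff's theorem. That theorem does not apply to the non-metrizable space $\mathscr A(\Omega)$ of complex-valued real analytic functions on a nonempty open set $\Omega\subset\mathbb R^d$.

For a real analytic map $\varphi:\Omega\to\Omega$ and $w\in\mathscr A(\Omega)$, put
$$C_{w,\varphi}f=w\cdot(f\circ\varphi),\qquad C_\varphi=C_{1,\varphi}.$$
The map $\varphi$ is *run-away* if for every compact $K\subset\Omega$ we have $\varphi^n(K)\cap K=\emptyset$ for some $n\ge 1$. It is *strongly run-away* if this holds for all large $n$.

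### Previous results

Bonet and Domański [4, Theorem 2.3] proved that $C_\varphi$ is transitive if and only if $\varphi$ is an injective run-away map with everywhere invertible derivative. Kalmes [11, §4.3] treated the weighted case. Whether these operators have a dense orbit was known only under further hypotheses.

- Sequential hypercyclicity is obtained in [4] under additional assumptions. In particular, the three notions are shown there to coincide when $\Omega=\mathbb R$ and $\varphi$ extends to a holomorphic self-map of a simply connected neighbourhood $U\neq\mathbb C$ of $\mathbb R$.
- Even the case $\varphi(x)=x^2$ on $(0,1)$ was posed as a problem in [4]. Peris [13] solved it.
- A fixed-point-free analytic diffeomorphism of an interval *onto* itself is conjugate to a translation [3], so it induces a sequentially hypercyclic operator. This argument of Bonet and Domański is recorded in [13] and [1, Theorem 3.5].

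To my knowledge, no characterization of hypercyclicity was known in any dimension $d\ge2$.

### New results

**Theorem A.** *Let $\Omega\subset\mathbb R^d$ be open, $\varphi:\Omega\to\Omega$ real analytic and $w\in\mathscr A(\Omega)$. For $T=C_{w,\varphi}$ on $\mathscr A(\Omega)$, the following are equivalent.*

1. *$T$ is transitive.*
2. *$T$ is hypercyclic.*
3. *$T$ is sequentially hypercyclic.*
4. *The functions $w$ and $\det\varphi'$ have no zeros, and $\varphi$ is injective and run-away.*

*If (4) holds and $\varphi$ is strongly run-away, then $T$ is also frequently hypercyclic.*

The new parts are (4)⇒(2), (4)⇒(3) and the last assertion. They are new already for $w=1$. The next result shows that no general Birkhoff theorem for $\mathscr A(\Omega)$ could yield them.

**Theorem B.** *For every nonempty open $\Omega\subset\mathbb R^d$, the space $\mathscr A(\Omega)$ carries*

*(a) a mixing operator with a dense set of periodic points that is not hypercyclic;*

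*(b) a hypercyclic operator that is not sequentially hypercyclic.*

Transitive non-hypercyclic operators were known on certain sequence spaces [5, 6]. I know of no earlier example of type (a) or (b) on $\mathscr A(\Omega)$.

Zając [14, §1] asked whether every hypercyclic composition operator on the space $\mathcal O(M)$ of holomorphic functions on a connected Stein manifold is *hereditarily hypercyclic*. This means that for every increasing sequence $(n_k)$ some set $\{f\circ\varphi^{n_k}:k\ge1\}$ is dense. He proved this for simply connected and infinitely connected plane domains, and for manifolds with relatively compact Carathéodory balls. The general answer is negative.

**Theorem C.** *There is a holomorphic automorphism $\varphi$ of $M=(\mathbb C\setminus\{0\})\times\mathbb C$ such that $C_\varphi$ is hypercyclic on $\mathcal O(M)$, while $\varphi^{q_k}\to\mathrm{id}$ locally uniformly for some increasing sequence $(q_k)$. In particular, $C_\varphi$ is not hereditarily hypercyclic.*

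### The method

The guiding idea comes from the work of Bonet, Kalmes and Peris on shifts on inductive limits [6, Proposition 2.7]. Transitivity may use different steps of the limit for different targets, but a hypercyclic vector lies in one step. They show that a shift is hypercyclic exactly when a *single step* has room for arbitrarily long windows of prescribed coordinates.

In $\mathscr A(\Omega)$ the windows are the sets $\varphi^n(K)$. We must control $f\circ\varphi^n$ on a complex neighbourhood of $K$ that does not depend on $n$, although the iterates $\varphi^n$ need not extend to any common neighbourhood. We therefore construct the single step. We glue a complex tube along each window and find a Stein open set in the resulting manifold. The step is the Fréchet space of sections of a line bundle over that set. The construction of the Stein set adapts classical arguments of Grauert [8] and Hörmander–Wermer [10].

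Theorem B uses the same idea as an obstruction.

## 2. Preliminaries

Write $z=x+iy\in\mathbb C^d$, and abbreviate plurisubharmonic to psh. The topology is the usual one:
$$\mathscr A(\Omega)=\operatorname{proj}_K H(K),\qquad H(K)=\operatorname{ind}_G H^\infty(G).$$
Here $K$ runs over the compact subsets of $\Omega$, and $G$ over the complex open neighbourhoods of $K$. The definition gives:

**(T)** For each zero neighbourhood $W\subset\mathscr A(\Omega)$ there is a compact $K\subset\Omega$ with the following property. For every complex open $G\supset K$ there is $\varepsilon>0$ such that $W$ contains each $f\in\mathscr A(\Omega)$ that agrees near $K$ with a holomorphic function on $G$ bounded by $\varepsilon$.

We use the following form of the Oka–Weil theorem [9, Theorem 5.6.2].

**(OW)** Let $Y$ be a complex manifold with a smooth strictly psh exhaustion function $\tau$, and let $\mathcal E$ be a holomorphic vector bundle on $Y$. Every holomorphic section of $\mathcal E$ near $\{\tau\le c\}$ is a uniform limit on that set of global holomorphic sections.

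Fix nonzero functions $\gamma_m\in C_c^\infty(\Omega)$, $m\ge1$, such that the sets $\{\gamma_m>0\}$ cover $\Omega$, $0\le\gamma_m\le2^{-m}$, and the Hessian of $\gamma_m$ has operator norm at most $2^{-m}$ everywhere. Put
$$h_l=\gamma_1+\dots+\gamma_l,\qquad K_l=\operatorname{supp}h_l,\qquad G_l=\{x+iy:\ |y|^2<h_l(x)-1/l\}.$$
The sets $K_l$ and $G_l$ increase with $l$, and each compact subset of $\Omega$ lies in both for large $l$. The function $|y|^2-h_l(x)$ is strictly psh on $\mathbb C^d$, since its Levi matrix is $\frac14(2I-h_l''(x))$.

Let $\mathcal B_l$ be the set of $f\in\mathscr A(\Omega)$ whose restriction to $G_l\cap\mathbb R^d$ extends to a holomorphic function on $G_l$ bounded by $1/l$. Call a polynomial *rational* if its coefficients lie in $\mathbb Q+i\mathbb Q$.

**Lemma 1.** *(a) Every zero neighbourhood of $\mathscr A(\Omega)$ contains $\mathcal B_l$ for all large $l$.*

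*(b) Every $f\in\mathscr A(\Omega)$ is the limit of a sequence of rational polynomials.*

*Proof.* (a) Apply (T) with $G=G_{l_0}$, where $l_0$ is so large that $K\subset G_{l_0}$.

(b) This is classical, and we recall a proof. Extend $f$ holomorphically to a complex open set $U\supset\Omega$. Choose $a_m\in(0,1]$ with $a_m\gamma_m(x)\le2^{-m}\operatorname{dist}(x,\mathbb C^d\setminus U)^2$ on $\Omega$. The sets
$$\Big\{x+iy:\ |y|^2-\sum_{m\le l}a_m\gamma_m(x)\le-1/l\Big\}$$
are increasing compact subsets of $U$ whose interiors cover $\Omega$. They are sublevel sets of smooth psh functions on $\mathbb C^d$, so they are polynomially convex [9, Theorem 4.3.4]. By the polynomial Oka–Weil theorem, there is a rational polynomial $p_l$ with $|p_l-f|\le1/l$ on the $l$-th set. By (T), $p_l\to f$. ∎

## 3. Simultaneous approximation in infinitely many charts

**Theorem 2.** *For $k\ge1$, let $\psi_k:\Omega\to\Omega$ be an injective real analytic map with everywhere invertible derivative, let $w_k\in\mathscr A(\Omega)$ have no zeros, and let $l_k\ge1$ be an integer. Suppose that the sets $\psi_k(K_{l_k})$ are pairwise disjoint and form a locally finite family in $\Omega$. Then for any polynomials $p_k$ there is $f\in\mathscr A(\Omega)$ such that*
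$$w_k\cdot(f\circ\psi_k)-p_k\in\mathcal B_{l_k}\qquad\text{for all }k.$$

*Proof.* In this proof only, write $h_k,K_k,G_k,\eta_k$ for $h_{l_k},K_{l_k},G_{l_k},1/l_k$.

**Step 1: a complex manifold containing $\Omega$.** Choose pairwise disjoint open sets $O_k\subset\Omega$ with $\psi_k(K_k)\subset O_k$ that form a locally finite family in $\Omega$. Sufficiently small metric neighbourhoods will do.

On a small conjugation-invariant complex neighbourhood of $K_k$, the function $w_k$ has a zero-free holomorphic extension $\tilde w_k$, and $\psi_k$ has a holomorphic extension $\Psi_k$ with $\Psi_k(\bar z)=\overline{\Psi_k(z)}$. The map $\Psi_k$ is injective on the compact set $K_k$ and locally biholomorphic at its points. After shrinking the neighbourhood, it is therefore biholomorphic onto its image. By injectivity and symmetry,
$$\Psi_k(z)\in\mathbb R^d\iff z\in\mathbb R^d.\tag{1}$$

Choose an open set $V_k$ with $K_k\subset V_k\Subset\Omega$, and $\delta_k>0$, such that
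$$Q_k=\{x+iy:\ x\in\overline{V_k},\ |y|\le\delta_k\}$$
lies in this neighbourhood and $\Psi_k(Q_k)\subset O_k+i\mathbb R^d$. For $k\ge1$ define
$$U_k=V_k+i\mathbb R^d,\qquad P_k=U_k\cap\{|y|<\delta_k\},\qquad \Lambda_k=\Psi_k\big(Q_k\cap\{|y|=\delta_k\}\big),$$
and put
$$U_0=(\Omega+i\mathbb R^d)\setminus\bigcup_{k\ge1}\Lambda_k .$$
The compact sets $\Lambda_k$ form a locally finite family in $\Omega+i\mathbb R^d$, and they miss $\mathbb R^d$ by (1). So $U_0$ is an open neighbourhood of $\Omega$. It contains the pairwise disjoint open sets $\Psi_k(P_k)$.

Let $X$ be the disjoint union of $U_0,U_1,U_2,\dots$, with $z\in P_k\subset U_k$ identified with $\Psi_k(z)\in U_0$. We regard each $U_k$ as an open subset of $X$. The sets $U_k$ with $k\ge1$ are pairwise disjoint and form a locally finite family in $X$.

To see that $X$ is Hausdorff, it suffices to check that the graph of $\Psi_k|_{P_k}$ is closed in $U_k\times U_0$. Suppose that $z_n\in P_k$, $z_n\to z\in U_k$ and $\Psi_k(z_n)\to\zeta\in U_0$. Then $z\in Q_k$ and $\Psi_k(z)=\zeta\notin\Lambda_k$. Hence $z\in P_k$, as required.

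Thus $X$ is a second countable complex manifold with charts $U_k$, $k\ge0$. By (1), the set $\Omega\subset U_0$ is given in every chart by $y=0$.

For $k\ge1$, the tube $\Gamma_k=K_k+i\mathbb R^d\subset U_k$ is closed in $X$. Indeed, it is closed in $U_k$, it misses $U_j$ for $j\ne0,k$, and its intersection with $U_0$ is the relatively closed set
$$U_0\cap\Psi_k(\{x+iy:\ x\in K_k,\ |y|\le\delta_k\}).$$
Consequently $h_k(x)$, extended by zero outside $U_k$, is a smooth function on $X$.

**Step 2: a psh function.** Put $c_0=1$. For $k\ge1$ put $c_k=2^{-k}\eta_1\cdots\eta_{k-1}$ and $t_k=c_k\eta_k$. Both sequences decrease to $0$.

Let $(\chi_k)_{k\ge0}$ be a smooth partition of unity on $X$ subordinate to the open cover
$$U_0\setminus\bigcup_{k\ge1}\Gamma_k,\quad U_1,\quad U_2,\ \dots$$
For $k\ge1$ we then have $\chi_k=1$ near $\Gamma_k$. Let $y^{(k)}$ be the imaginary part of the coordinate in $U_k$, and set
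$$\rho=\sum_{k\ge0}c_k\chi_k|y^{(k)}|^2,\qquad u=\rho-\sum_{k\ge1}c_kh_k .$$

The function $\rho$ is smooth and nonnegative, and its zero set is $\Omega$. On $\Omega$, the functions $|y^{(k)}|^2$ vanish together with their differentials. So at points of $\Omega$ the Levi form of $\rho$ is
$$\mathcal L\rho=\sum_kc_k\chi_k\,\mathcal L|y^{(k)}|^2,$$
which is positive definite.

Near $\Gamma_k$ we have $u=c_k(|y|^2-h_k(x))$ in the chart $U_k$, and this is strictly psh. Off the closed set $\bigcup_k\Gamma_k$ we have $u=\rho$. Hence the open set $N$ on which $\mathcal Lu$ is positive definite satisfies
$$\Omega\subset\{u\le0\}\subset N .$$
For $t>0$, the set
$$\{u\le-t\}=\bigcup_{k\ge1}\{z\in\Gamma_k:\ |y|^2\le h_k(x)-t/c_k\}$$
is compact, because $h_k\le1$ and $c_k\to0$.

**Step 3: a Stein open set.** Let $(\theta_m)_{m\ge1}$ be a locally finite smooth partition of unity on $N$ with compact supports. Choose $a_m\in(0,2^{-m}]$ so small that

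- $a_m\mathcal L\theta_m\le2^{-m-1}\mathcal Lu$ on $N$;
- $a_m\le2^{-m-1}t_k$ for each of the finitely many $k\ge1$ such that $U_k$ meets $\operatorname{supp}\theta_m$.

Put $v=u-\sum_ma_m\theta_m$ on $N$. Then $\mathcal Lv\ge\frac12\mathcal Lu$, so $v$ is strictly psh. Moreover,
$$v<u\ \text{ on }N,\qquad v\ge u-t_k/2\ \text{ on }N\cap U_k\quad(k\ge1).\tag{2}$$

For $t>0$ the set $\{z\in N: v(z)\le-t\}$ is compact. Indeed, if $2^{-m_0}\le t/2$, it is a closed subset of the compact set
$$\{u\le-t/2\}\cup\bigcup_{m\le m_0}\operatorname{supp}\theta_m\subset N.$$
Therefore $Y=\{z\in N:v(z)<0\}$ is an open neighbourhood of $\Omega$, and $-1/v$ is a smooth strictly psh exhaustion function on $Y$. The sets $L_k=\{v\le-t_k\}$ are sublevel sets of $-1/v$. They increase, and each compact subset of $Y$ lies in one of them.

Put $D_k=L_k\cap U_k$. On $(N\cap U_k)\setminus\Gamma_k$ we have $u\ge0$, so $v\ge-t_k/2$ by (2). Hence $D_k=L_k\cap\Gamma_k$. We obtain three facts.

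- (i) The set $D_k$ is both open and closed in $L_k$.
- (ii) The set $G_k$, regarded as a subset of the chart $U_k$, lies in $D_k$. Indeed, $v<u<-c_k\eta_k=-t_k$ on $G_k$.
- (iii) We have $D_j\subset L_k\setminus D_k$ for $j<k$. By local finiteness of $(U_k)$, each compact subset of $Y$ lies in $L_k\setminus D_k$ for all large $k$.

**Step 4: approximation.** Let $\mathcal E$ be the holomorphic line bundle on $X$ whose sections are the families $F=(F^{(k)})_{k\ge0}$ of functions on the charts satisfying
$$F^{(k)}=\tilde w_k\cdot(F^{(0)}\circ\Psi_k)\quad\text{on }P_k\qquad(k\ge1).\tag{3}$$
No three distinct charts meet, so there is no cocycle condition to check. Fix a Hermitian metric on $\mathcal E$.

We construct holomorphic sections $F_k$ over $Y$, starting with $F_0=0$. Suppose that $F_{k-1}$ is given. By (i), there is a holomorphic section near $L_k$ that equals $F_{k-1}$ near $L_k\setminus D_k$ and whose $k$-th component equals $p_k$ near $D_k$. By (OW) and (iii), there is a holomorphic section $F_k$ over $Y$ with
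$$\begin{aligned}
\|F_k-F_{k-1}\|&\le2^{-k}&&\text{on }L_k\setminus D_k,\\
|F_k^{(j)}-F_{k-1}^{(j)}|&\le2^{-k}\eta_j&&\text{on }D_j\quad(1\le j<k),\\
|F_k^{(k)}-p_k|&\le2^{-k}\eta_k&&\text{on }D_k.
\end{aligned}$$
By (iii), $F_k$ converges locally uniformly on $Y$ to a holomorphic section $F$. Summing the errors gives $|F^{(k)}-p_k|\le\eta_k$ on $D_k$.

The set $Y\cap U_0$ is a neighbourhood of $\Omega$ in $\mathbb C^d$, so $f=F^{(0)}|_\Omega$ is real analytic. By (ii), $F^{(k)}-p_k$ is holomorphic on $G_k$ and bounded there by $\eta_k$. By (3), it equals $w_k\cdot(f\circ\psi_k)-p_k$ on $G_k\cap\mathbb R^d$. ∎

## 4. Proof of Theorem A

We return to the notation $K_l$ of Section 2. We have
$$T^nf=w_{[n]}\cdot(f\circ\varphi^n),\qquad w_{[n]}=\prod_{j=0}^{n-1}w\circ\varphi^j.$$
Let $(p_k)$ be a sequence in which every rational polynomial occurs infinitely often. The implications (3)⇒(2)⇒(1) hold for all operators.

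**(4)⇒(3).** Put $n_0=0$. Given $n_{k-1}$, apply the run-away property to the compact set
$$K=\bigcup_{n=0}^{n_{k-1}}\varphi^n(K_k)$$
to obtain $n_k$ with $\varphi^{n_k}(K)\cap K=\emptyset$. Then $n_k>n_{k-1}$, and $\varphi^{n_k}(K_k)$ misses $K_k$ and all the sets $\varphi^{n_j}(K_j)$ with $j<k$. Thus the sets $\varphi^{n_k}(K_k)$ are pairwise disjoint and form a locally finite family.

Theorem 2, with $\psi_k=\varphi^{n_k}$, $w_k=w_{[n_k]}$ and $l_k=k$, gives $f$ with $T^{n_k}f-p_k\in\mathcal B_k$ for all $k$. By Lemma 1(a),
$$T^{n_k}f-p_k\to0\quad\text{in }\mathscr A(\Omega).$$
Given $g\in\mathscr A(\Omega)$, Lemma 1(b) provides $k_1<k_2<\cdots$ with $p_{k_\nu}\to g$. Then $T^{n_{k_\nu}}f\to g$.

**Frequent hypercyclicity.** Suppose also that $\varphi$ is strongly run-away. Choose an increasing sequence $(N_l)$ with $\varphi^n(K_l)\cap K_l=\emptyset$ for all $n\ge N_l$. By [2, Lemma 6.19], there are pairwise disjoint sets $A_l\subset\mathbb N$ of positive lower density such that $\min A_l\ge N_l$ and
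$$|n-n'|\ge N_l+N_{l'}\quad\text{for distinct }n\in A_l,\ n'\in A_{l'}.$$

Since $\varphi$ is injective, the sets $\varphi^n(K_l)$, for $l\ge1$ and $n\in A_l$, are pairwise disjoint. Such a set can meet $K_L$ only if $n<N_{\max(l,L)}$, which forces $n<N_L$. So the family is locally finite.

Theorem 2 gives $f$ with $T^nf\in p_l+\mathcal B_l$ for all $l$ and all $n\in A_l$. By Lemma 1, every nonempty open set contains some $p_l+\mathcal B_l$. Hence $f$ is frequently hypercyclic.

**(1)⇒(4).** For this direction compare [4, 11]. We include a proof for completeness.

A transitive operator has dense range, so no nonzero continuous functional vanishes on the range of $T$. This excludes, in turn:

- $w(a)=0$, by the functional $g\mapsto g(a)$;
- $\varphi(a)=\varphi(b)$ with $a\ne b$, by $g\mapsto w(b)g(a)-w(a)g(b)$;
- $\varphi'(a)\xi=0$ with $\xi\ne0$, by $g\mapsto\partial_\xi(g/w)(a)$.

Next, there is no nonempty compact $L\subset\Omega$ with $\varphi(L)\subset L$. Otherwise, take an invariant probability measure $\mu$ on $L$. Since $\int\log|w_{[n]}|\,d\mu=n\int\log|w|\,d\mu$, either $\max_L|w_{[n]}|\ge1$ for all $n$, or $\min_L|w_{[n]}|\le1$ for all $n$. In the first case no $T^n$ maps a point of the open set $\{f:\min_L|f|>1\}$ into the open set $\{f:\max_L|f|<1\}$. In the second case the same holds with the two sets exchanged. Both cases contradict transitivity.

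Now fix a nonempty compact $K\subset\Omega$ and a real $\chi\in C_c(\Omega)$ with $\chi=1$ on $K$. The set $\bigcap_{j\ge0}\varphi^{-j}(\operatorname{supp}\chi)$ is compact and forward invariant, hence empty. By compactness, only finitely many terms of
$$b=\sum_{n\ge0}\prod_{j=0}^n\chi\circ\varphi^j$$
are nonzero. So $b$ is continuous, and $b=1+b\circ\varphi$ on $K$.

Put $C=\max_K|w|/\min_K|w|$. The positive function $g_0=(3C)^{-b}$ satisfies $g_0\circ\varphi=3Cg_0$ on $K$. Approximating $g_0$ by polynomials on $K\cup\varphi(K)$ shows that the open set
$$V=\{g\in\mathscr A(\Omega):\ |g\circ\varphi|>2C|g|\text{ on }K\}$$
is nonempty. By transitivity, there are $n\ge1$ and $f$ with $1<|f|<2$ on $K\cup\varphi(K)$ and $T^nf\in V$. If both $x$ and $\varphi^n(x)$ belonged to $K$, then
$$\frac{|T^nf(\varphi(x))|}{|T^nf(x)|}=\frac{|w(\varphi^n(x))|}{|w(x)|}\cdot\frac{|f(\varphi^{n+1}(x))|}{|f(\varphi^n(x))|}<2C,$$
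contradicting $T^nf\in V$. Hence $\varphi^n(K)\cap K=\emptyset$. ∎

**Corollary 3.** *Let $\Omega$ be an open interval. Then $C_{w,\varphi}$ is hypercyclic on $\mathscr A(\Omega)$ if and only if $w$ has no zeros, $\varphi'>0$ and $\varphi$ has no fixed point. In that case it is sequentially and frequently hypercyclic.*

*Proof.* A run-away map has no fixed point, whereas a continuous decreasing self-map of an interval has one. Conversely, the iterates of a continuous increasing self-map without fixed points tend locally uniformly to an endpoint, so the map is strongly run-away. Apply Theorem A. ∎

## 5. Proof of Theorem B

Let $E$ be the inductive limit, as $\varepsilon\downarrow0$, of the Banach spaces of sequences $(a_n)_{n\ge1}$ with $\sum_n|a_n|e^{\varepsilon n}<\infty$. The linking maps are compact, so every bounded subset of $E$ is contained and bounded in one step [12, Proposition 25.19].

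Complementation results like the following are known. We give a direct proof using the cut-off functions of Ehrenpreis and Hörmander.

**Lemma 4.** $\mathscr A(\Omega)\cong E\oplus\mathscr A(\Omega)$.

*Proof.* After an affine change of variables, $\Omega$ contains the segment $\Sigma=[-8,8]\times\{0\}$. The map $J:E\to\mathscr A(\Omega)$ given by $Ja(x)=\sum_na_ne^{inx_1}$ is continuous.

Let $\chi_n$ be the convolution of $\mathbf 1_{[-\pi,\pi]}$ with $n$ copies of $\frac n8\mathbf 1_{[-4/n,4/n]}$. It is supported in $[-8,8]$ and satisfies $|\chi_n^{(k)}|\le(n/4)^k$ for $0\le k<n$. For $m\in\mathbb Z$, the integral $\int\chi_n(t)e^{imt}dt$ equals $2\pi$ if $m=0$ and vanishes otherwise. So the map
$$(Pf)_n=\frac1{2\pi}\int f(t,0)\chi_n(t)e^{-int}\,dt$$
satisfies $PJ=\mathrm{id}$.

Let $f$ be holomorphic and bounded by $1$ on a complex neighbourhood $G$ of $\Sigma$. Cauchy's estimates give $|\partial_1^jf|\le C^jj!$ on $\Sigma$, with $C=C(G)\ge1$. Integrating by parts $k=\lfloor n/(4C)\rfloor$ times gives
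$$|(Pf)_n|\le3\,n^{-k}(Ck+n/4)^k\le3\cdot2^{-k}.$$
Thus $P$ maps $H^\infty(G)$ boundedly into a step of $E$, and $P:\mathscr A(\Omega)\to E$ is continuous.

It follows that $\mathscr A(\Omega)\cong E\oplus\ker P$. Separating even and odd indices gives $E\cong E\oplus E$, and the lemma follows. ∎

**The operators.** For $(m,j)\in\mathbb N\times\mathbb Z$, with $m\ge1$, put $\alpha(m,j)=(m+|j|)^2$. We call $m$ the *row*. Let $r:\mathbb N\times\mathbb Z\to[0,1]$ satisfy
$$r(m,j)-r(m,j-1)\to0\quad\text{as }m+|j|\to\infty.\tag{4}$$
Let $E(r)$ be the inductive limit, as $\varepsilon\downarrow0$, of the Banach spaces $E_\varepsilon(r)$ with norms
$$\|x\|_\varepsilon=\sum_{m,j}|x_{m,j}|\,e^{(\varepsilon-r(m,j))\alpha(m,j)} .$$

Exactly $q^2$ indices satisfy $m+|j|\le q$. If we list the indices in order of nondecreasing $\alpha$, the $n$-th one therefore has $n\le\alpha\le4n$. So $x\mapsto xe^{-r\alpha}$ identifies $E(r)$ with $E$.

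Define the shift $B$ by $(Bx)_{m,j}=x_{m,j+1}$. For $0<\varepsilon'<\varepsilon$, condition (4) shows that the unit vectors satisfy
$$\log\frac{\|e_{m,j-1}\|_{\varepsilon'}}{\|e_{m,j}\|_\varepsilon}=(\varepsilon'-\varepsilon+o(1))\,\alpha(m,j).$$
This is bounded above, so $B$ is continuous on $E(r)$. By Lemma 4, it suffices to obtain (a) and (b) for operators of the form
$$R=B\oplus\frac{\partial}{\partial x_1}\quad\text{on }E(r)\oplus\mathscr A(\Omega).$$

Let $Z$ be the dense subspace of pairs $(y,p)$ with $y$ finitely supported and $p$ a polynomial. Define $S:Z\to Z$ by
$$S(y,p)=\Big(B^{-1}y,\ \int_0^{x_1}p(t,x_2,\dots,x_d)\,dt\Big).$$
Then $RS=\mathrm{id}$ on $Z$. For $\xi\in Z$, the second component of $R^n\xi$ is eventually zero, and the second components of $S^n\xi$ form an absolutely summable sequence in $\mathcal O(\mathbb C^d)$.

**Proof of (a).** Take $r(m,j)=1/m$. If the first component of $\xi\in Z$ is supported in the rows $m\le L$, then $\sum_nR^n\xi$ and $\sum_nS^n\xi$ converge absolutely in $E_{1/(2L)}(r)\oplus\mathcal O(\mathbb C^d)$.

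For $\xi,\xi'\in Z$ it follows that $\xi+S^n\xi'\to\xi$ and $R^n(\xi+S^n\xi')\to\xi'$. So $R$ is mixing. The vector
$$\xi+\sum_{k\ge1}(R^{kn}\xi+S^{kn}\xi)$$
is fixed by $R^n$ and tends to $\xi$ as $n\to\infty$. So the periodic points are dense.

However, any $x\in E(r)$ lies in some $E_\varepsilon(r)$. For $m>1/\varepsilon$ we have $|(B^nx)_{m,0}|=|x_{m,n}|\le\|x\|_\varepsilon$ for all $n$. Hence no orbit of $R$ is dense. ∎

**Proof of (b).** For $n\ge0$, let $\sigma_n$ be the distance from $\sqrt n$ to the set $\{0,1,4,9,\dots\}$ of squares, and let $s_n=e^{-\sigma_n}$. Define
$$r(m,n)=\max(0,1-ms_n),\qquad r(m,-n)=\frac{n}{n+m}\,s_n\qquad(n\ge0).$$
Both formulas give $r(m,0)=0$.

*Condition (4) holds.* Put $\Delta_n=\sqrt{n+1}-\sqrt n$. Then
$$|s_{n+1}-s_n|\le|\sigma_{n+1}-\sigma_n|\le\Delta_n\to0.$$
The function $t\mapsto\max(0,1-me^{-t})$ is $1$-Lipschitz, so $|r(m,n+1)-r(m,n)|\le\Delta_n$. For fixed $n$ this difference vanishes for large $m$. On the negative side,
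$$|r(m,-n-1)-r(m,-n)|\le\frac{n\Delta_n+1}{n+m}\le\frac{\sqrt n+1}{n+m}.$$
These estimates give (4).

*The operator $R$ is not sequentially hypercyclic.* Suppose that $x\in E_{\varepsilon_0}(r)$, that $x_{m_0,j_0}\ne0$, and that $B^{n_k}x\to y$ with $n_k\to\infty$. The sequence $(B^{n_k}x)$ is bounded in a single step $E_\varepsilon(r)$. Its entry at $(m_0,j_0-n_k)$ is $x_{m_0,j_0}$, so the weights at these indices are bounded. This forces
$$\liminf_k r(m_0,j_0-n_k)\ge\varepsilon.$$
Hence $\liminf_ks_{n_k+j}\ge\varepsilon$ for $j=-j_0$, and then for every fixed $j$.

For $m>1/\varepsilon$ and any $j$, we therefore have $r(m,n_k+j)=0$ for large $k$. Thus
$$|y_{m,j}|=\lim_k|x_{m,n_k+j}|\le\lim_k\|x\|_{\varepsilon_0}e^{-\varepsilon_0\alpha(m,n_k+j)}=0.$$
So every such limit $y$ has only finitely many nonzero rows. Since $E(r)$ contains vectors with infinitely many nonzero rows, neither $B$ nor $R$ is sequentially hypercyclic.

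*The operator $R$ is hypercyclic.* For an integer $L\ge1$ put
$$I_L=\{(q^2+L)^2:\ q\in\mathbb N,\ q\ge L\}.$$
On $I_L$ we have $s_n=e^{-L}$. So, for fixed $(m,j)$ and $n\to\infty$ in $I_L$,
$$r(m,j+n)\to\max(0,1-me^{-L}),\qquad r(m,j-n)\to e^{-L}.$$
For finitely supported $y$ and $n\to\infty$ in $I_L$, this gives
$$\begin{aligned}&\|B^ny\|_{e^{-L}/2}\to0,\\ &\|B^{-n}y\|_{1/4}\to0\quad\text{if $y$ is supported in the rows }m\le e^L/2.\end{aligned}\tag{5}$$

Let $(\xi_k)$ list the elements of $Z$ with coefficients in $\mathbb Q+i\mathbb Q$, each infinitely often. Let $L_k\ge1$ be the least integer such that the first component of $\xi_k$ is supported in the rows $m\le e^{L_k}/2$. Put $\varepsilon_k=e^{-L_k}/2<1/4$, and write
$$|(x,f)|_{\varepsilon,k}=\|x\|_\varepsilon+\sup_{|z|\le k}|f(z)|\qquad(f\in\mathcal O(\mathbb C^d)).$$

By (5), we can choose $0=n_0<n_1<\cdots$ recursively, with $n_k\in I_{L_k}$, such that
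$$|S^{n_k-n_j}\xi_k|_{1/4,\,k}\le2^{-k}\quad(0\le j<k),\qquad\Big|\sum_{1\le j<k}R^{n_k-n_j}\xi_j\Big|_{\varepsilon_k,\,k}\le2^{-k}.$$
The series $\zeta=\sum_kS^{n_k}\xi_k$ converges in $E_{1/4}(r)\oplus\mathcal O(\mathbb C^d)$, and
$$R^{n_k}\zeta-\xi_k=\sum_{1\le j<k}R^{n_k-n_j}\xi_j+\sum_{j>k}S^{n_j-n_k}\xi_j .$$
Hence $|R^{n_k}\zeta-\xi_k|_{\varepsilon_k,k}\le2^{1-k}$.

Fix $\xi$ in the list. Along the infinitely many $k$ with $\xi_k=\xi$, the number $\varepsilon_k$ is constant, so $R^{n_k}\zeta\to\xi$. The closure of the orbit of $\zeta$ thus contains a dense set. ∎

## 6. Proof of Theorem C

We use a skew product over a Liouville rotation, a classical device (compare [7]).

Put $q_1=1$. Given $q_1,\dots,q_k$ and $c_1,\dots,c_{k-1}$, set
$$b_k=1+\sum_{j<k}c_jk^{q_j},\qquad c_k=k^{q_k+1}b_k,\qquad H_k=\sum_{j\le k}c_jk^{q_j}.$$
Then choose a multiple $q_{k+1}$ of $2q_k$ with $q_{k+1}\ge4\pi\,2^kq_k^2H_k$.

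Let $\theta=\sum_k1/q_k$ and $\lambda=e^{2\pi i\theta}$. Modulo $1$, the number $q_k\theta$ equals
$$\tau_k=\sum_{m>k}q_k/q_m\le2q_k/q_{k+1}.$$
Therefore
$$|\lambda^{nq_k}-1|\le2^{-k}/H_k\qquad(1\le n\le q_k).\tag{6}$$

For $n\ge1$ define
$$g_n(z)=\sum_{j\ge1}c_j(\lambda^{nq_j}-1)z^{q_j}.$$
If $|z|\le k$ and $n\le q_{k+1}$, then by (6) the moduli of the terms with $j>k$ sum to at most $2^{-k}$. In particular, each $g_n$ is entire. The map
$$\varphi(z,t)=(\lambda z,\ t+g_1(z))$$
is an automorphism of $M$, and by induction $\varphi^n(z,t)=(\lambda^nz,\ t+g_n(z))$.

**Return to the identity.** By (6), applied with $n=q_j$ for $j\le k$, the first $k$ terms of $g_{q_k}$ contribute at most $2^{-k}$ on $|z|\le k$. So $|g_{q_k}|\le2^{1-k}$ there. Also $\lambda^{q_k}\to1$. Hence $\varphi^{q_k}\to\mathrm{id}$ locally uniformly.

For each $f\in\mathcal O(M)$ the sequence $(f\circ\varphi^{q_k})$ converges, so it is not dense. Thus $C_\varphi$ is not hereditarily hypercyclic.

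**Hypercyclicity.** Put $n_k=q_{k+1}/(2q_k)$. Since $n_k\tau_k=\frac12(1+\tau_{k+1})$, the numbers $\mu_k=\lambda^{n_kq_k}$ tend to $-1$. On the annulus $1/k\le|z|\le k$ we have
$$|c_kz^{q_k}|\ge kb_k,\qquad|g_{n_k}(z)-c_k(\mu_k-1)z^{q_k}|\le2b_k.$$
Define $F_k\in\mathcal O(M)$ by $F_k(z,t)=t/(2c_kz^{q_k})$. These estimates give, locally uniformly on $M$,
$$F_k\to0,\qquad F_k\circ\varphi^{n_k}=\frac{t+g_{n_k}(z)}{2c_k\mu_kz^{q_k}}\to1.\tag{7}$$

Let $f_0,f_1\in\mathcal O(M)$ and let $K\subset M$ be compact. Fix $k$ such that $|F_k|\le1/4$ on $K$ and $|F_k-1|\le1/4$ on $\varphi^{n_k}(K)$. By Runge's theorem, there are polynomials $Q$ arbitrarily close to $0$ on the disc $|\zeta|\le1/4$ and to $1$ on the disc $|\zeta-1|\le1/4$. The functions
$$f=f_0+(Q\circ F_k)\,(f_1\circ\varphi^{-n_k}-f_0)$$
then make both $f-f_0$ and $f\circ\varphi^{n_k}-f_1$ arbitrarily small on $K$. So $C_\varphi$ is transitive on the separable Fréchet space $\mathcal O(M)$. By Birkhoff's theorem it is hypercyclic. ∎

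**Remark.** Regard $M$ as an open subset of $\mathbb R^4$. By (7), $\varphi$ is run-away, so Theorem A shows that $C_\varphi$ is sequentially hypercyclic on $\mathscr A(M)$. Since $\varphi^{q_k}\to\mathrm{id}$, Abel's equation $a\circ\varphi=a+1$ has no continuous solution. The reduction to a translation used on intervals therefore cannot prove Theorem A in general.

## References

1. A. A. Albanese, E. Jordá, C. Mele, *Dynamics of composition operators on function spaces defined by local and global properties*, arXiv:2112.08699.
2. F. Bayart, É. Matheron, *Dynamics of Linear Operators*, Cambridge University Press, 2009.
3. G. Belitskii, Yu. Lyubich, *The real-analytic solutions of the Abel functional equation*, Studia Math. 134 (1999).
4. J. Bonet, P. Domański, *Hypercyclic composition operators on spaces of real analytic functions*, Math. Proc. Cambridge Philos. Soc. 153 (2012), 489–503.
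5. J. Bonet, L. Frerick, A. Peris, J. Wengenroth, *Transitive and hypercyclic operators on locally convex spaces*, Bull. London Math. Soc. 37 (2005), 254–264.
6. J. Bonet, T. Kalmes, A. Peris, *Dynamics of shift operators on non-metrizable sequence spaces*, Rev. Mat. Iberoam. 37 (2021); arXiv:1911.07513.
7. H. Furstenberg, *Strict ergodicity and transformation of the torus*, Amer. J. Math. 83 (1961).
8. H. Grauert, *On Levi's problem and the imbedding of real-analytic manifolds*, Ann. of Math. 68 (1958).
9. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
10. L. Hörmander, J. Wermer, *Uniform approximation on compact sets in $\mathbb C^n$*, Math. Scand. 23 (1968).
11. T. Kalmes, *Dynamics of weighted composition operators on function spaces defined by local properties*, Studia Math. 249 (2019), 259–301; arXiv:1712.06110.
12. R. Meise, D. Vogt, *Introduction to Functional Analysis*, Oxford University Press, 1997.
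13. A. Peris, *A hypercyclicity criterion for non-metrizable topological vector spaces*, Funct. Approx. Comment. Math. 59 (2018), 279–284; arXiv:1804.04884.
14. S. Zając, *Hypercyclicity of composition operators in Stein manifolds*, Proc. Amer. Math. Soc. 144 (2016); arXiv:1202.6638.
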